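\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lip}{\mathrm{Lip_b}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wto}{\overset{\mathrm{w}}{\longrightarrow}}

\begin{document}

\title[Tightness under eventual continuity]{A Short Proof of the Gong--Liu Tightness Criteria for Feller Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gong and Liu proved that eventual continuity at one point and a lower bound condition make the averages of a Feller semigroup on a Polish space tight. We give a short, self-contained proof under the same hypotheses, in which one expectation over random signs replaces the repeated extraction of subsequences. Brief proofs of their criteria for asymptotic stability are also included.
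\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

On a state space that is not locally compact, it is usually much easier to show that a Markov chain returns to small balls than to find a compact set carrying its mass. Szarek \cite{Sz} and Lasota and Szarek \cite{LS} showed that such returns produce an invariant distribution when the semigroup is equicontinuous. Gong and Liu \cite{GL} replaced equicontinuity by {\em eventual continuity}, which asks for no uniformity in time, at the cost of a considerably longer proof. The purpose of this paper is to prove their result in about one page.

Throughout, $(X,\rho)$ is a complete separable metric space and $P(x,dy)$ is a Feller transition kernel, so that $P$ maps the space $\mathrm{C_b}$ of bounded continuous functions into itself. We write $Q^m=\frac1m\sum_{n=1}^mP^n$ for the averages, $\Lip$ for the bounded Lipschitz functions, $O_z$ for an open neighborhood of $z$, and $\wto$ for weak convergence.

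\bigskip

\noindent{\bf Eventual continuity}

Following \cite{GL}, $Q^m$ is {\em eventually continuous at $z$} if
\begin{equation}\label{eqEvC}
 \lim_{y\to z}\ \limsup_{m\to\infty}\ |Q^mf(y)-Q^mf(z)|=0\qquad\text{for each } f\in\Lip .
\end{equation}
The same definition applies to $P^n$, and the property for $P^n$ implies the one for $Q^m$. An equivalent notion was introduced independently by Jaroszewska \cite{Ja}.

\begin{remark}
The class $\Lip$ is the one used in the proofs of \cite{GL}, and \eqref{eqEvC} is weaker than the same condition for all of $\mathrm{C_b}$. An arbitrary algebra separating points would not suffice. Indeed, restrict an irrational rotation of the circle to an invariant dense $G_\delta$ set of Lebesgue measure zero. On this Polish space, \eqref{eqEvC} holds for the restrictions of continuous functions on the circle, and all the lower bound conditions below hold by equidistribution. Yet there is no invariant distribution.
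\end{remark}

\bigskip

\noindent{\bf Existence of invariant distributions}

The {\em lower bound condition} holds at $z$ if for each $O_z$ there is $x\in X$ with
\begin{equation}
 \limsup_{m\to\infty}Q^m(x,O_z)>0. \tag{$\mathcal L$}
\end{equation}
The starting point of the subject is the following result.

\begin{proposition}[{\cite[Proposition 2.1]{Sz}}]
If $P^n$ is equicontinuous at $z$ and $(\mathcal L)$ holds at $z$, then $\{Q^m(z,\cdot)\}_{m\geqslant1}$ is tight.
\end{proposition}

The main result of \cite{GL} consists of two versions of this criterion without equicontinuity.

\begin{theorem}[{\cite[Theorem 1.6]{GL}}]\label{thmS}
Let $Q^m$ be eventually continuous at $z$, and assume that
\begin{equation}
 \limsup_{m\to\infty}Q^m(z,O_z)>0\quad\text{for every } O_z. \tag{$\mathcal L_S$}
\end{equation}
Then $\{Q^m(z,\cdot)\}_{m\geqslant1}$ is tight.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.8]{GL}}]\label{thmLoc}
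Let $Q^m$ be eventually continuous at $z$, and assume that
\begin{equation}
 (\mathcal L)\text{ holds at all points of some neighborhood of } z. \tag{$\mathcal L_{loc}$}
\end{equation}
Then $\{Q^m(z,\cdot)\}_{m\geqslant1}$ is tight.
\end{theorem}

In either case the Krylov--Bogolyubov argument then gives an invariant distribution.

The difficulty is as follows. If tightness fails, one finds bump functions $f_j$ and times $m_j$ for which $Q^{m_j}f_j(z)$ stays away from zero. The function changes with the time, whereas \eqref{eqEvC} concerns one function at a time. In \cite{GL}, a single suitable subseries of $\sum f_j$ is built through nested balls and several successive diagonal extractions. We instead take independent random signs $\sigma_k$ and use
\[
 Q^{m}f_j=\E\Big[\sigma_j\,Q^{m}\Big(\sum\nolimits_k\sigma_kf_k\Big)\Big].
\]
The random test function on the right does not depend on $j$, so \eqref{eqEvC} applies to it, and dominated convergence does the rest.

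Several later papers treat tightness under stronger assumptions. Gong, Liu, Liu and Liu \cite{GLLL1} shorten the extraction when $P^n$ is eventually continuous everywhere and the lower bound is uniform in the starting point. In \cite[Proposition 3.8]{GLLL2} they obtain an invariant distribution in continuous time from $(\mathcal L_S)$ and eventual continuity of the averages on all of $X$. Liu and Liu \cite{LL} prove tightness on the support of an invariant distribution already known to exist. Liu and Wan \cite{LW} use coupling, again with a uniform lower bound. W\c{e}drychowicz and Wi\'snicki \cite{WW} use the weak sequential completeness of measures, but need equicontinuity and a lower limit in $(\mathcal L_S)$.

\begin{remark}
The separated compact sets of Lemma \ref{lemBump}, and the idea of playing them against the almost invariance of $Q^m$, come from \cite{Sz,LS}. Our use of Baire's theorem corresponds to the nested balls of \cite{GL}; see also \cite{KW} for category arguments in this area. The last step in the proof of Theorem \ref{thmS} is from \cite{GL}. Averaging over signs is a classical device of Banach space theory, and the step where we use it is akin to the Schur-like property of measures in \cite{HSWZ}. Its use in place of the extraction appears to be new. No result of these papers is assumed below.
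\end{remark}

\bigskip

\noindent{\bf Asymptotic stability}

The other theorems of \cite{GL} concern convergence to a given ergodic measure $\mu$, with support $X_\mu$. They are independent of the two above, and we include brief proofs for completeness. A point $z$ is {\em aperiodic} if, for each $O_z$, one has $P^n(z,O_z)>0$ for all large $n$.

\begin{theorem}[{\cite[Theorem 1.12]{GL}}]\label{thmSupp}
Let $P^n$ be eventually continuous at each point of $X_\mu$. Then $P^n(x,\cdot)\wto\mu$ for all $x\in X_\mu$ if and only if some point of $X_\mu$ is aperiodic.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.14 and 1.15]{GL}}]\label{thmGlo}
Let $P^n$ be eventually continuous at each point of $X_\mu$, and let $P^n(x,\cdot)\wto\mu$ for all $x\in X_\mu$.

{\rm(i)} The convergence extends to all $x\in X$ if and only if there is $z\in X_\mu$ with $\inf_{x\in X}\limsup_nP^n(x,O_z)>0$ for every $O_z$.

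{\rm(ii)} It extends to all $x\in X$ if the following three conditions hold:
\begin{enumerate}
\item[$(\mathbf A1)$] $X_\mu$ has an interior point $z$;
\item[$(\mathbf A2)$] $\inf_{x\in B}\sup_kP^k(x,O_z)>0$ for every bounded $B$ and every $O_z$;
\item[$(\mathbf A3)$] for each $x\in X$ and $\varepsilon>0$, some bounded Borel set $B$ satisfies $\limsup_nP^n(x,B)\geqslant1-\varepsilon$.
\end{enumerate}
\end{theorem}

Section \ref{invdis} contains the whole proof of Theorems \ref{thmS} and \ref{thmLoc}. Theorems \ref{thmSupp} and \ref{thmGlo} are proved in Sections \ref{ASSupp} and \ref{ASGlo}.

\section{Invariant distributions}\label{invdis}

Put $A^\varepsilon=\{x:\rho(x,A)<\varepsilon\}$. Call a Borel set $F$ {\em $Q$-null} if $Q^m(x,F)\to0$ for every $x\in X$. Cancelling the common terms in two sums shows that, for Borel $g$ with $0\leqslant g\leqslant1$,
\begin{equation}\label{eqShift}
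 Q^mP^ng\leqslant Q^mg+\frac nm,\qquad\text{and hence}\qquad Q^mQ^ng\leqslant Q^mg+\frac nm .
\end{equation}
For open $O$, the function $P^n(\cdot,O)$ is lower semicontinuous, because $\one_O$ is an increasing limit of functions in $\mathrm{C_b}$.

\subsection{Two lemmas}

The first lemma is standard.

\begin{lemma}\label{lemBump}
If a sequence $\{\nu_m\}$ of probability measures on $X$ is not tight, there are $\varepsilon>0$, integers $m_j\to\infty$ and continuous functions $f_j\geqslant0$ such that
\[
 \nu_{m_j}(f_j)>\varepsilon,\qquad \sum\nolimits_jf_j\leqslant1,\qquad
 f_\sigma:=\sum\nolimits_j\sigma_jf_j\in\Lip\ \text{ for all }\sigma\in\{-1,1\}^{\mathbb N}.
\]
\end{lemma}

\begin{proof}
There is $\varepsilon>0$ such that every compact $E$ satisfies $\nu_m(X\setminus E^\varepsilon)>\varepsilon$ for some $m$. Otherwise, given $\delta>0$, put $\varepsilon_k=2^{-k}\delta$ and take compact sets $E_k$ with $\sup_m\nu_m(X\setminus E_k^{\varepsilon_k})\leqslant\varepsilon_k$. Then $\bigcap_{k\geqslant1}E_k^{\varepsilon_k}$ is totally bounded, so has compact closure, and has mass at least $1-\delta$ under every $\nu_m$. This would give tightness.

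Taking $E=K_1\cup\dots\cup K_{j-1}$ and using inner regularity, we choose successively integers $m_j$ and compact sets $K_j$ with
\[
 \nu_{m_j}(K_j)>\varepsilon,\qquad \rho(K_i,K_j)\geqslant\varepsilon\quad(i\neq j).
\]
As the $K_j$ are disjoint, no integer occurs more than $1/\varepsilon$ times among the $m_j$. Thus $m_j\to\infty$. Set $f_j=(1-2\rho(\cdot,K_j)/\varepsilon)^+$, which equals $1$ on $K_j$. At any point at most one $f_j$ is nonzero. Hence $\sum f_j\leqslant1$, and each $f_\sigma$ is bounded and $(4/\varepsilon)$-Lipschitz.
\end{proof}

The second lemma is the heart of the proof.

\begin{lemma}\label{lemCover}
If $Q^m$ is eventually continuous at $z$ and $\{Q^m(z,\cdot)\}_{m\geqslant1}$ is not tight, then some open neighborhood $U$ of $z$ is covered by countably many closed $Q$-null sets.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lemBump} to $\nu_m=Q^m(z,\cdot)$ and put $h_j=Q^{m_j}f_j$. Then $h_j$ is continuous and $h_j(z)>\varepsilon$. We show that the closed sets
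\[
 F_J=\{y:\ h_j(y)\geqslant\varepsilon/2\ \text{ for all } j>J\},\qquad J\geqslant1,
\]
have the required properties.

{\bf Step 1}. {\em The $F_J$ cover a neighborhood of $z$.} Let $\sigma_1,\sigma_2,\dots$ be independent uniform signs. The series $Q^{m_j}f_\sigma(y)=\sum_k\sigma_kQ^{m_j}f_k(y)$ converges absolutely, is bounded by $1$, and gives
\[
 h_j(y)=\E\big[\sigma_j\,Q^{m_j}f_\sigma(y)\big].
\]
By Fatou's lemma for bounded functions,
\begin{equation}\label{eqKey}
 \limsup_{j\to\infty}|h_j(y)-h_j(z)|\ \leqslant\ \E\Big[\limsup_{j\to\infty}\big|Q^{m_j}f_\sigma(y)-Q^{m_j}f_\sigma(z)\big|\Big].
\end{equation}
The random variable on the right is at most $2$. By \eqref{eqEvC}, it tends to $0$ as $y\to z$ for every $\sigma$. By dominated convergence, the right side of \eqref{eqKey} is less than $\varepsilon/2$ for all $y$ in an open neighborhood $U$ of $z$. Therefore $\liminf_jh_j(y)>\varepsilon/2$ for $y\in U$, and so $U\subset\bigcup_JF_J$.

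{\bf Step 2}. {\em Each $F_J$ is $Q$-null.} For $j>J$ we have $\frac\varepsilon2\one_{F_J}\leqslant Q^{m_j}f_j$. Add $N$ of these inequalities, apply $Q^m$, and use \eqref{eqShift} and $\sum f_j\leqslant1$:
\[
 \frac{N\varepsilon}2\,Q^m(x,F_J)\ \leqslant\ \sum_{j=J+1}^{J+N}Q^mQ^{m_j}f_j(x)\ \leqslant\ 1+\frac1m\sum_{j=J+1}^{J+N}m_j .
\]
Thus $\limsup_mQ^m(x,F_J)\leqslant2/(N\varepsilon)$ for all $x$ and all $N$.
\end{proof}

\subsection{Proof of Theorem \ref{thmLoc}}

\begin{proof}
Suppose that tightness fails. Take $U$ from Lemma \ref{lemCover}, and shrink it so that $(\mathcal L)$ holds at each of its points. By Baire's theorem, one of the closed $Q$-null sets covering $U$ contains a nonempty open set $O\subset U$. Then $O$ is $Q$-null, which contradicts $(\mathcal L)$ at any point of $O$.
\end{proof}

\subsection{Proof of Theorem \ref{thmS}}

\begin{proof}
Let $Y$ be the support of $\sum_{n\geqslant1}2^{-n}P^n(z,\cdot)$. It is closed, $Q^m(z,Y)=1$ for all $m$, and $z\in Y$ by $(\mathcal L_S)$. Suppose that tightness fails, and take $U$ from Lemma \ref{lemCover}. Baire's theorem in $U\cap Y$ gives an open set $O\subset X$ such that $O\cap Y$ is nonempty and $Q$-null. Hence $Q^m(z,O)\to0$.

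Since $O$ meets $Y$, we have $P^n(z,O)>0$ for some $n$. By lower semicontinuity, $P^n(\cdot,O)\geqslant c>0$ on some $O_z$. Now \eqref{eqShift} gives
\[
 c\,Q^m(z,O_z)\leqslant Q^mP^n(z,O)\leqslant Q^m(z,O)+\frac nm\longrightarrow0,
\]
contrary to $(\mathcal L_S)$.
\end{proof}

\begin{remark}
The proofs also apply to $Q^t=\frac1t\int_0^tP_s\,ds$, $t\geqslant1$, for a jointly measurable Feller semigroup $P_s$. Only two changes are needed. In Lemma \ref{lemBump}, the times tend to infinity because $Q^t(z,\cdot)\leqslant TQ^T(z,\cdot)$ for $1\leqslant t\leqslant T$. In the last proof, $Y$ is the closure of the union of the supports of the $P_s(z,\cdot)$.
\end{remark}

\section{Asymptotic stability on the support}\label{ASSupp}

In this section and the next we use the portmanteau theorem: weak convergence can be tested on $\Lip$, and $P^n(x,\cdot)\wto\mu$ implies $\liminf_nP^n(x,O)\geqslant\mu(O)$ for open $O$. The latter gives the ``only if'' parts of Theorems \ref{thmSupp} and \ref{thmGlo}(i).

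For the converse in Theorem \ref{thmSupp}, we use the classical device of running two independent copies of the chain. Step 1 follows \cite[Section 3]{GL}.

\begin{proof}[Proof of Theorem \ref{thmSupp}]
Let $z\in X_\mu$ be aperiodic.

{\bf Step 1}. {\em If an open set $A$ meets $X_\mu$, then $P^n(z,A)>0$ for all large $n$.} Choose $\varphi\in\Lip$ with $0\leqslant\varphi\leqslant\one_A$ and $\mu(\varphi)>0$. By the ergodic theorem, $Q^m\varphi\to\mu(\varphi)$ at $\mu$-almost every point, hence at points arbitrarily close to $z$, and hence at $z$ by \eqref{eqEvC}. So $P^k(z,A)>0$ for some $k$, and then $P^k(\cdot,A)>0$ on some $O_z$. Aperiodicity gives $P^{n+k}(z,A)>0$ for all large $n$.

{\bf Step 2}. Fix $f\in\Lip$ and put
\[
 D(x,y)=\limsup_{n\to\infty}|P^nf(x)-P^nf(y)|.
\]
By the triangle inequality and eventual continuity, $D$ is continuous at each point of $X_\mu\times X_\mu$. Suppose that $D(a,b)>c>0$ for some $a,b\in X_\mu$, and set $G=(D-c)^+$. Let $R=P\otimes P$. Fatou's lemma gives $D\leqslant R^lD$, and so $G\leqslant R^lG$, for every $l$. Since $\mu\otimes\mu$ is invariant for $R$, it follows that $G=R^lG$ almost everywhere.

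Take open sets $A\ni a$ and $B\ni b$ with $G>0$ on $A\times B$. By Step 1, $P^l(z,A)P^l(z,B)>0$ for some $l$. For all $x,y$ close enough to $z$, we then have $R^lG(x,y)>0$ by lower semicontinuity, while $G(x,y)=0$ because $D(z,z)=0$. These pairs have positive $\mu\otimes\mu$-measure, a contradiction.

Thus $D=0$ on $X_\mu\times X_\mu$, and for $x\in X_\mu$
\[
 |P^nf(x)-\mu(f)|\leqslant\int|P^nf(x)-P^nf(y)|\,\mu(dy)\longrightarrow0. \qedhere
\]
\end{proof}

\section{Global asymptotic stability}\label{ASGlo}

The arguments here condense those of \cite[Section 4]{GL}.

\begin{proof}[Proof of Theorem \ref{thmGlo}]
Fix $f\in\Lip$ and put $u(x)=\limsup_n|P^nf(x)-\mu(f)|$ and $\gamma=\sup u$. Then $u=0$ on $X_\mu$, and $u\leqslant P^nu$ for all $n$ by Fatou's lemma. We must show that $\gamma=0$.

(i) Suppose that $\gamma>0$. By eventual continuity, $u\leqslant\gamma/2$ on some $O_z$. Hence $u(x)\leqslant\gamma-\frac\gamma2P^n(x,O_z)$ for all $x$ and $n$. With $\eta=\inf_x\limsup_nP^n(x,O_z)>0$, this gives $\gamma\leqslant\gamma(1-\eta/2)$, which is impossible.

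(ii) Let $W=X\setminus X_\mu$. The function $P(\cdot,W)$ is lower semicontinuous and has $\mu$-integral zero, so it vanishes on $X_\mu$. Therefore $P^n(\cdot,W)$ decreases to a function $\psi\leqslant\one_W$ with $P\psi=\psi$. From $u\leqslant P^nu\leqslant\gamma P^n(\cdot,W)$ we get $u\leqslant\gamma\psi$, so it suffices to show that $\psi=0$.

Given $x$ and $\varepsilon$, take $B$ from $(\mathbf A3)$. By $(\mathbf A1)$ we may apply $(\mathbf A2)$ with $O_z\subset X_\mu$, which gives $\eta>0$ with $\psi\leqslant1-\eta$ on $B$. Then
\[
 \psi(x)=P^n\psi(x)\leqslant P^n(x,W)-\eta P^n(x,B\cap W),
\]
and so $P^n(x,B\cap W)\to0$. Consequently
\[
 \psi(x)=\lim_{n\to\infty}P^n(x,W\setminus B)\leqslant\liminf_{n\to\infty}P^n(x,X\setminus B)\leqslant\varepsilon. \qedhere
\]
\end{proof}

\end{document}
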